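# A one-lemma proof of the de Azcárraga–Perelomov–Pérez Bueno theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Azcárraga, Perelomov and Pérez Bueno attach a tensor $\omega$ to each primitive invariant polynomial on a compact simple Lie algebra. Their theorem says that $\omega$ is skew-symmetric, is a cocycle, and defines a generalized Poisson structure. We encode $\omega$ as the product of a symmetric matrix and a skew-symmetric matrix over an exterior algebra. The two matrices commute, and each assertion reduces to one line of matrix algebra. The proof uses no structure theory and no theorem about Lie algebra cohomology.

## 1. The theorem

Repeated indices are summed, and $\operatorname{Alt}$ denotes the signed sum over permutations. Let $\mathfrak g$ be a finite-dimensional real Lie algebra with an invariant positive definite scalar product, for example a compact simple one. In an orthonormal basis,
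$$[e_i,e_j]=C_{ij}^a e_a,\qquad C_{ib}^a=-C_{ia}^b .$$
Let $x_a$ be the corresponding coordinates on $\mathfrak g^*$, and put $\partial^a=\partial/\partial x_a$.

A skew-symmetric tensor field $w$ of even order $n$ on $\mathfrak g^*$ defines a multivector field and a bracket of smooth functions:
$$\Lambda=\tfrac1{n!}\,w_{i_1\dots i_n}\,\partial^{i_1}\wedge\dots\wedge\partial^{i_n},\qquad
\{f_1,\dots,f_n\}=w_{i_1\dots i_n}\,\partial^{i_1}f_1\cdots\partial^{i_n}f_n .$$
The bracket is automatically skew-symmetric and obeys the Leibniz rule. Following [1], $\Lambda$ is a *generalized Poisson structure* if the bracket also satisfies the generalized Jacobi identity
$$\operatorname{Alt}\{f_1,\dots,f_{n-1},\{f_n,\dots,f_{2n-1}\}\}=0. \tag{1}$$
Two such structures are *compatible* if their Schouten–Nijenhuis bracket vanishes.

Let $k$ be a symmetric tensor of order $m\ge2$ that is invariant:
$$\sum_{s=1}^m C_{j i_s}^c\,k_{i_1\dots i_{s-1}\,c\,i_{s+1}\dots i_m}=0. \tag{2}$$
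Put $n=2m-2$. With $\epsilon$ the generalized Kronecker symbol, define
$$\tilde\omega_{j_1\dots j_n\sigma}=k_{i_1\dots i_{m-1}\sigma}\,C^{i_1}_{j_1j_2}\cdots C^{i_{m-1}}_{j_{n-1}j_n},\qquad
\omega_{\rho l_2\dots l_n\sigma}=\epsilon^{j_2\dots j_n}_{l_2\dots l_n}\,\tilde\omega_{\rho j_2\dots j_n\sigma}. \tag{3}$$

**Theorem.**

(a) *The tensor $\omega$ is completely skew-symmetric.*

(b) *It is a Lie algebra cocycle.*

(c) *The field $w_{i_1\dots i_n}=\omega_{i_1\dots i_n\sigma}x_\sigma$ defines a generalized Poisson structure on $\mathfrak g^*$. Any two structures obtained in this way are compatible.*

This contains Theorem 5.1 of [1], where $\mathfrak g$ is simple and $k$ is primitive, together with the compatibility announced there. Primitivity serves only to ensure $\omega\ne0$. That fact belongs to the classical theory of transgression (see [7, §2]) and is not part of the statement.

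## 2. Earlier proofs and what is new

The proof in [1] is a sketch. I know of two general routes to the result.

**The index route.** Details were supplied in [2, §8]. The shortest version I know combines [3] and [4], in three stages.

1. A computation with (2) and the Jacobi identity gives skew-symmetry [4, Proposition 6.4].
2. A second such computation gives the identity behind the cocycle condition [3, Lemma 3.1].
3. This is converted into an identity between $C$ and $\omega$, which is substituted into the $\epsilon$-expansion of the generalized Jacobi expression [3, Remark after Theorem 5.1].

For the classical algebras, [3] also gives a case-by-case argument with matrix representations.

**The structural route.** Pinczon and Ushirobira [5] prove that any two invariant forms on a semisimple Lie algebra commute under the super-Poisson bracket; see also [6, Proposition A.1]. They pass to the Schouten–Nijenhuis bracket through homomorphisms of graded Lie algebras. Their result covers all invariant forms, which is more than the theorem requires.

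De Concini, Papi and Procesi [7, §2] have a very short proof of the corresponding vanishing for primitive forms. It rests on two substantial inputs: the vanishing of invariant coboundaries, and Kostant's formula for the contractions of a transgressed form [8, Theorem 73]. The latter already contains (a).

**What is new.** We encode $\omega$ as a matrix
$$M=SD=DS .$$
Here $D$ is the adjoint matrix of the Maurer–Cartan form $\theta$, and $S$ is, up to a constant, the Hessian of $k$ at $[\theta,\theta]$. The ordinary Jacobi identity is $D^2\theta=0$, and the generalized one is $M^2\theta=0$. The first implies the second because
$$M^2\theta=S^2D^2\theta .$$

The computation that proves $SD=DS$ is essentially stage 1 of the index route. The point is that, once read as a commutation relation, it also does the work of stages 2 and 3. Invariance of $k$ is used exactly once. Part (c) no longer passes through the cocycle condition, and none of the inputs of the structural route is needed. To my knowledge this factorization argument is new.

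The tools are classical. Anticommuting variables are used for these brackets in [3], and the expression $k(\theta,[\theta,\theta],\dots,[\theta,\theta])$ is the Cartan–Chevalley transgression formula. Matrices over an exterior algebra appear in Rosset's proof of the Amitsur–Levitzki theorem [9]. The argument imitates the familiar fact that $S[x,y]$ is a Lie bracket whenever the linear map $S$ commutes with every $\operatorname{ad}x$.

## 3. The proof

We work in the exterior algebra $\bigwedge\mathfrak g^*$, with generators $\theta^i$ dual to the $e_i$. For a string of indices $I=(i_1,\dots,i_q)$, write $\theta^I=\theta^{i_1}\cdots\theta^{i_q}$. Then $T_I\theta^I=0$ if and only if $\operatorname{Alt}T=0$.

Let $\theta$ be the column vector with entries $\theta^i$, and set
$$D_{ab}=\theta^iC_{ib}^a,\qquad F=D\theta,\qquad S_{ab}=k_{ab\,i_3\dots i_m}F^{i_3}\cdots F^{i_m},\qquad M=SD .$$
For $m=2$ this means $S_{ab}=k_{ab}$. The entries of $F$ and $S$ have even degree, so they commute with everything. We have $S^T=S$ and $D^T=-D$, where $T$ is the ordinary transpose. Since $(DF)^a=C^a_{ib}C^b_{jl}\,\theta^i\theta^j\theta^l$, the Jacobi identity of $\mathfrak g$ says that
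$$DF=0. \tag{4}$$

**Lemma.** $M^T=-M$ *and* $SD=DS$.

*Proof.* In (2) put $i_1=a$ and $i_2=b$, and multiply by $\theta^jF^{i_3}\cdots F^{i_m}$. Each term with $s\ge3$ contains the factor $(DF)^c=0$. The first two terms give $D_{ca}S_{cb}+S_{ac}D_{cb}=0$, that is,
$$D^TS+SD=0.$$
The matrix $D^TS$ equals both $M^T$ and $-DS$. ∎

To relate $M$ to $\omega$, let $L=(l_2,\dots,l_n)$ and multiply the definition (3) by $\theta^L$. The symbol $\epsilon$ contributes $(n-1)!$. The first factor $C$ becomes $C^{i_1}_{\rho j}\theta^j=-D_{i_1\rho}$, and every other factor $C$ becomes an $F$. Hence
$$\omega_{\rho L\sigma}\,\theta^L=-(n-1)!\,M_{\sigma\rho}=(n-1)!\,M_{\rho\sigma}. \tag{5}$$

### Proof of (a)

By definition $\omega$ is skew in $L$, so (5) shows that it changes sign when $\rho$ and $\sigma$ are exchanged. It remains to see that it is skew in its first $n$ indices.

The tensor $\tilde\omega$ changes sign when the two lower indices of one factor $C$ are swapped, which is an odd permutation. It is unchanged when the index pairs of two factors are swapped, which is an even one. Alternate $\tilde\omega_{\rho L\sigma}$ over its first $n$ indices, and sort the terms into $n$ groups according to the position of $\rho$. The swaps above bring $\rho$ to the front, so each group sums to $\omega_{\rho L\sigma}$. Thus $n\omega$ is an alternation over the first $n$ indices. ∎

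### Proof of (b)

By (5), the form $\omega_{\rho L\sigma}\theta^\rho\theta^L\theta^\sigma$ is a constant multiple of $\theta^TM\theta=\theta^TSF$. The Chevalley–Eilenberg differential is the odd derivation with $d\theta=-\frac12F$. Since $d^2=0$, we have $dF=0$ and hence $dS=0$. By the Lemma and (4),
$$d(\theta^TSF)=-\tfrac12F^TM\theta=\tfrac12(MF)^T\theta=\tfrac12(SDF)^T\theta=0. \qquad ∎$$

### Proof of (c)

Let $k'$ be a second invariant symmetric tensor, possibly equal to $k$, and mark its associated objects with primes. By the Lemma and (4),
$$MM'\theta=SDS'F=SS'DF=0. \tag{6}$$

This is the required identity, and we now write it in coordinates. Let $I$ and $J$ be strings of lengths $n-1$ and $n'-1$. A skew tensor of odd order is cyclically symmetric, so
$$w_{Ia}=x_\sigma\,\omega_{\sigma Ia},\qquad \partial^aw'_{Jb}=\omega'_{aJb}.$$
By (5) and (6),
$$w_{Ia}\,\partial^aw'_{Jb}\;\theta^I\theta^J\theta^b=(n-1)!\,(n'-1)!\;x^TMM'\theta=0 .$$
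Therefore
$$\operatorname{Alt}\,(w_{Ia}\,\partial^aw'_{Jb})=0. \tag{7}$$
By its coordinate definition [2, Definition 4.2], the Schouten–Nijenhuis bracket $[\Lambda,\Lambda']$ is a linear combination of the left side of (7) and the same expression with $w$ and $w'$ exchanged. So $[\Lambda,\Lambda']=0$, and in particular $[\Lambda,\Lambda]=0$.

For completeness, here is the standard passage from (7) to (1). Expand the double bracket by the Leibniz rule. The terms in which the outer derivative falls on $w$ vanish after alternation, by (7). Every other term has the form
$$\pm\{g_1,\dots,g_{n-1},x_a\}\,\{h_1,\dots,h_{n-1},x_b\}\;\partial^a\partial^bf,$$
where the $g$'s, the $h$'s and $f$ are the given functions in some order. This expression is unchanged when the $g$'s are exchanged with the $h$'s. That exchange is an odd permutation, because $n-1$ is odd. So these terms also vanish after alternation, and (1) holds. ∎

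## 4. A by-product: no scalar product is needed

Parts (a) and (b) used $M^T=-M$ but not $D^T=-D$, so they hold for every finite-dimensional real Lie algebra. Part (c) has the following version without a scalar product.

**Proposition.** *Let $\mathfrak g$ be any finite-dimensional real Lie algebra. Let $p:\mathfrak g^{m-1}\to\mathfrak g$ be symmetric, multilinear and equivariant:*
$$[y,p(u_1,\dots,u_{m-1})]=\sum_s p(u_1,\dots,[y,u_s],\dots,u_{m-1}).$$
*Put $n=2m-2$. Then*
$$w_{i_1\dots i_n}(x)=\operatorname{Alt}\,\big\langle x,\;p([e_{i_1},e_{i_2}],\dots,[e_{i_{n-1}},e_{i_n}])\big\rangle$$
*defines a generalized Poisson structure on $\mathfrak g^*$, and any two such structures are compatible.*

*Proof.* Define $D$ and $F$ as before, in any basis. Put
$$S_{ab}=p^a_{b\,i_2\dots i_{m-1}}F^{i_2}\cdots F^{i_{m-1}},\qquad M=SD.$$
Write the equivariance identity for $y=e_j$, $u_1=e_b$ and $u_s=e_{i_s}$ ($s\ge2$), and multiply by $\theta^jF^{i_2}\cdots F^{i_{m-1}}$. The terms with $s\ge2$ vanish by (4), leaving $DS=SD$. So (6) holds.

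The grouping argument in the proof of (a), applied to the last index, gives $w_{Ib}\theta^I=n!\,(x^TM)_b$. Hence
$$w_{Ia}\,\partial^aw'_{Jb}\;\theta^I\theta^J\theta^b=n!\,n'!\;x^TMM'\theta=0 .$$
This is (7), and the rest of the proof of (c) is unchanged. ∎

For example, let $\mathfrak g$ be a finite-dimensional associative algebra with the commutator bracket, and let $p$ be the symmetrized product. The resulting $n$-ary bracket on $\mathfrak g$ is a nonzero multiple of $\operatorname{Alt}(y_1y_2\cdots y_n)$. So the generalized Jacobi identity for even multicommutators in such an algebra, proved by a separate permutation argument in [3, Lemma 2.1], is also an instance of (6).
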